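\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\NC}{NC}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\title[The exotic nilCoxeter algebra of $G(m,m,3)$]{The graded dimension and the relations of the exotic nilCoxeter algebra of $G(m,m,3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
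At a root of unity, the deformed Demazure operators of type $\tilde A_2$ generate a finite-dimensional algebra $\NC(m,m,3)$, attached to the complex reflection group $G(m,m,3)$. Elias, Juteau and Young computed its top degree, and asked for its graded dimension and for a presentation. We give the graded dimension in closed form for all $m\ge 34$, and in all but four degrees for $8\le m\le 33$. The total dimension is $\frac{114}{11}m^2+O(m)$. We also give a presentation in which the number of relations is bounded independently of $m$. For $m\ge46$, the first relations beyond the known ones occur in degree $3m-\lfloor (m+9)/11\rfloor$, and they come from two explicit linear recurrences.
\end{abstract}

\maketitle
\tableofcontents

%========================================================
\section{Introduction}
%========================================================

The complex reflection group $G(m,m,n)$ is a finite quotient of the affine symmetric group. In order to quantize the geometric Satake equivalence, Elias \cite{E} deformed the reflection representation of the affine symmetric group by a parameter; see \cite{ET} for the equivalence at a generic parameter. At a root of unity this deformation becomes the reflection representation of $G(m,m,n)$. The $n$ affine simple reflections then give $n$ Demazure operators, which generate the \emph{exotic nilCoxeter algebra} $\NC(m,m,n)$ of Elias, Juteau and Young \cite{EJY1}. They introduced it as a foundation for a theory of singular Soergel bimodules for $G(m,m,n)$.

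For a Coxeter group, the nilCoxeter algebra has a basis indexed by the group and is defined by quadratic and braid relations. This covers $n=2$, but nothing so simple holds for $n=3$. The first two questions of \cite{EJY1} ask for the graded dimension of $\NC(m,m,n)$ and for a presentation. We address both when $n=3$. We grade $\NC=\NC(m,m,3)$ by the length of words.

Three things were known. In degree $2m$ there are two \emph{roundabout relations} \cite{EJY1}. The top degree is $3m$ and has dimension one, and the scalar by which each word of this length acts is computed in \cite{EJY2}. Finally, computer calculations for $m\le20$ in \cite{EJY1} show further relations, in a degree which drifts away from the top as $m$ grows. They first appear in degree $3m-1$ for $m\le5$ and in degree $3m-2$ for $6\le m\le13$, and then the pattern changes again.

We show that the quadratic, braid and roundabout relations account for everything up to degree $2m$, and that for $m\ge34$
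\begin{equation}\label{eq:intro}
\dim \NC_{3m-j}=\min\bigl(3(m+j),\,d_j\bigr)\qquad(0\le j<m),
\end{equation}
where
\begin{equation}\label{eq:dj}
\begin{gathered}
d_0=1,\quad d_1=6,\quad d_2=21,\quad d_3=52,\quad
d_4=\begin{cases}102&m\text{ odd},\\ 99&m\text{ even},\end{cases}\\
d_j=36j-30\quad(j\ge5).
\end{gathered}
\end{equation}
For $j\ge5$, formula \eqref{eq:intro} holds for all $m\ge8$. This is Theorem \ref{thm:dim}. The number $3(m+j)$ is what the known relations alone would give, so new relations occur in roughly the top $m/11$ degrees. In Theorem \ref{thm:rel} we write down a basis of the relations in each degree up to $3m-5$, and we deduce a presentation with a bounded number of relations.

\begin{rem}
The term $36j-30$ with $j\ge5$ first affects \eqref{eq:intro} at $m=46$, well outside the range of the experiments in \cite{EJY1}. We compare our results with those experiments in Remark \ref{rem:data}.
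\end{rem}

\subsection{On the proof}

The first step is to show that the top degree controls every degree above $2m$. We exhibit an operator $G$ on the polynomial ring which commutes with the Demazure operators up to a scalar and a rotation of indices. It forces any nonzero homogeneous element of $\NC$ which is killed on both sides by the generators to have degree divisible by $m$. Let $c$ be the linear form in top degree computed in \cite{EJY2}. It follows that the dual of $\NC_{3m-j}$ is spanned by the matrix coefficients $\xi\mapsto c(v\xi v')$, where $v$ and $v'$ are words of total length $j$.

The second step is to find the span of these matrix coefficients. Words of a given length depend on one integer $D$ and finitely many other indices. After normalization, each matrix coefficient is a Laurent polynomial in $p^D$, where $p$ is a root of unity. For $j\ge5$ we characterize the polynomials that occur by degree bounds and by matching conditions at six points.

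The third step is an interpolation problem. Rotation of indices splits it into three parts, each with $12j-10$ coefficients and $m+j$ samples. Comparing these two numbers produces the $11$ above. We prove that the evaluation map has maximal rank by a change of variables which reduces it to Vandermonde matrices. The same change of variables produces the relations.

\subsection{Organization of the paper and other comments}

In \S\ref{sec:prelim} we fix notation and study the algebra defined by the known relations. The three steps occupy \S\ref{sec:sym}, \S\ref{sec:formula} and \S\ref{sec:eval}. The main theorems are stated in \S\ref{ssec:statement}.

We do not treat $n\ge4$. For $m\le33$ we obtain the dimensions in degrees $3m-4,\dots,3m-1$ only as ranks of explicit matrices. Our presentation is not claimed to be minimal, and its relations in the top five degrees are given as the solutions of an explicit linear system.

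\begin{rem}
Quotients of the undeformed affine nilCoxeter algebra of the kind considered in \S\ref{sec:prelim} appear in the work of Blasiak, Liu and M\'esz\'aros \cite{BLM}. The operator $G$ is similar in spirit to the operators commuting with ordinary divided differences in \cite{GGK}, and to the telescoping identities for Bergeron--Sottile operators in \cite{NST}. We use no results from these papers.
\end{rem}

%========================================================
\section{Preliminaries}\label{sec:prelim}
%========================================================

\begin{notation}
Fix $m\ge8$ and a primitive $6m$-th root of unity $p\in\CC$. Set $z=p^2$ and $q=p^{-3}$. Quantum numbers $[k]$ and quantum binomial coefficients are balanced in $q$. We constantly use that $p^{3m}=-1$ and that
\begin{equation}\label{eq:basic}
[k]=0\iff z^k\text{ is a cube root of unity}\iff m\mid k .
\end{equation}
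We write $[[-n,n]]=\{-n,-n+2,\dots,n\}$. The rank is always $3$, so the letter $n$ is free for other uses.
\end{notation}

Let $R=\CC[x_1,x_2,x_3]$, with indices in $\ZZ/3$. The automorphism $s_i$ sends $x_i\mapsto zx_{i+1}$ and $x_{i+1}\mapsto z^{-1}x_i$, and fixes $x_{i+2}$. The algebra $\NC$ is generated by the operators $\pa_i=(x_i-zx_{i+1})^{-1}(1-s_i)$ on $R$. As operators,
\begin{equation}\label{eq:leibniz}
\pa_ix_i=1+zx_{i+1}\pa_i,\qquad z\pa_ix_{i+1}=-1+x_i\pa_i,
\end{equation}
and $\pa_i$ commutes with $x_{i+2}$ and with $x_ix_{i+1}$. We recall from \cite{EJY1} that $\NC_\ell=0$ for $\ell>3m$, and that every element of $\NC_{3m}$ is a multiple of the Frobenius trace, which sends $x_1^{2m}x_2^m$ to $1$.

Let $\cN$ be the algebra with generators $u_i$, $i\in\ZZ/3$, and relations
\begin{equation}\label{eq:braid}
u_i^2=0,\qquad z\,u_iu_{i+1}u_i=u_{i+1}u_iu_{i+1}.
\end{equation}
It maps onto $\NC$ by $u_i\mapsto\pa_i$ \cite[\S4.1]{EJY1}. It has an automorphism $\sigma\colon u_i\mapsto u_{i+1}$, and an anti-automorphism $\iota$ which reverses words. For $a,b\ge0$ put
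\[
[i;a,b]=u_iu_{i+1}\cdots u_{i+a}\,u_{i+a-1}\cdots u_{i+a-b}.
\]
These words are reduced expressions for the non-identity elements of the affine symmetric group, one for each \cite[Lemma 5.4]{EJY1}. Together with $1$ they form a basis of $\cN$. Indeed, when $z$ is an indeterminate they span over $\CC[z^{\pm1}]$, and they are independent because their operators are triangular with respect to the faithful group action. One then specializes $z$.

\begin{lem}\label{lem:rules}
We have $u_{i-1}[i;a,b]=[i-1;a+1,b]$ and $u_i[i;a,b]=0$. For $A\ge1$,
\[
u_{i+1}[i;2A,b]=z^A[i;2A-1,b+2],\qquad
u_{i+1}[i;2A-1,b]=\begin{cases}z^A[i;2A-1,1]&b=0,\\0&b>0.\end{cases}
\]
\end{lem}

\begin{proof}
Record a word by its first letter and its successive differences $\pm1$. By \eqref{eq:braid}, a word containing $({+}{-}{+})$ or $({-}{+}{-})$ is zero. Each of the following moves costs a factor $z$: replacing an initial $({-}{+}{+})$ by $({+}{-}{-})$ while lowering the first letter, replacing $({-}{-}{+}{+})$ by $({+}{+}{-}{-})$, and replacing a final $({-}{-}{+})$ by $({+}{+}{-})$. Apply these from left to right. The case $u_{i+1}[i;1,0]$ is the braid relation itself.
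\end{proof}

The next lemma is the roundabout relation of \cite[Theorem 4.35]{EJY1}. The precise cube root of unity matters below, so we verify it in our conventions.

\begin{lem}\label{lem:round}
The elements $\Theta=\sum_i z^{mi}[i;2m-1,0]$ and $\bar\Theta=\sum_i z^{mi}[i;0,2m-1]$ act on $R$ by zero.
\end{lem}

\begin{proof}
Put $W_i=[i;2m-1,0]$, $P_i=[i;2m-2,0]$ and $Q_i=[i;2m-3,1]$. Deleting the first, second, penultimate or last letter of $W_i$ gives $P_{i+1}$, $z^{m-1}Q_{i-1}$, $Q_i$ or $P_i$ respectively. Deleting any other letter gives zero. With $x=x_{i+2m}$ and $x'=z^mx_i$, repeated use of \eqref{eq:leibniz} therefore gives
\begin{align*}
W_ix-x'W_i&=-z^{-2m}P_{i+1}-z^{-m}Q_{i-1}-z^{-2}Q_i-z^{-1}P_i,\\
W_{i+1}x-x'W_{i+1}&=P_{i+1}+z^{2m-2}Q_i,\\
W_{i+2}x-x'W_{i+2}&=Q_{i+2}+z^{m-1}P_i .
\end{align*}
The right sides sum to zero with weights $1,z^m,z^{2m}$. So $\Theta x_{i+2m}=z^mx_i\Theta$ for all $i$. Since $\Theta$ kills $1$, it kills $R$. The antilinear automorphism $x_i\mapsto x_{1-i}$ of $R$ conjugates $\pa_i$ to $-z\pa_{-i}$, and hence conjugates $\Theta$ to a nonzero multiple of $\bar\Theta$.
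\end{proof}

\begin{notation}
Let $\cR\subset\cN$ be the ideal generated by $\Theta$ and $\bar\Theta$. It is stable under $\sigma$ and $\iota$. Let $\cA=\cN/\cR$, and let $I$ be the kernel of $\cA\to\NC$.
\end{notation}

\begin{lem}\label{lem:ideal}
The ideal generated by $\Theta$ is spanned by $\Theta$, the words $[i;a,b]$ with $a>2m$, and the elements
\[
\rho_{i,b}=[i;2m,b]-p^m[i-1;2m-1,b+1]\qquad(b\ge0).
\]
Consequently $\dim\cA_\ell$ is $3\ell$ for $0<\ell<2m$, is $6m-2$ for $\ell=2m$, and is $3(4m-\ell)$ for $2m<\ell\le3m$.
\end{lem}

\begin{proof}
Note that $-p^m=z^{-m}$. By Lemma \ref{lem:rules}, both $\Theta u_{i+2m}$ and $u_i\Theta$ are nonzero multiples of $\rho_{i,0}$. So the ideal is $\Theta\cN$. The element $\rho_{i,b+1}$ is a right multiple of $\rho_{i,b}$, and $\rho_{i,0}u_{i+2m+1}=[i;2m+1,0]$. Thus all the listed elements lie in $\Theta\cN$. They are independent, and there are $\dim\cN_d$ of them in degree $2m+d$, so they span.

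Applying $\iota$ describes the ideal generated by $\bar\Theta$. In degrees at most $3m$, the two lists involve disjoint sets of basis vectors. In particular, for $2m<\ell\le3m$ the words with $a,b\le2m-1$ form a basis of $\cA_\ell$.
\end{proof}

\begin{lem}\label{lem:low}
If $I_{2m+2}=0$, then $I_\ell=0$ for all $\ell\le2m+2$.
\end{lem}

\begin{proof}
Let $1\le\ell\le2m+1$, and let $\xi\in\cN_\ell$ satisfy $\xi u_h,u_h\xi\in\cR$ for all $h$. It suffices to show that $\xi\in\cR$. Multiplication by $u_h$ sends distinct basis vectors to multiples of distinct basis vectors, or to zero. So if $[i;a,b]$ occurs in $\xi$, then $[i;a,b+1]$ and $[i-1;a+1,b]$ occur in elements of $\cR$. By Lemma \ref{lem:ideal}, both $\max(a,b+1)$ and $\max(a+1,b)$ are at least $2m-1$. As $a+b\le2m$, this forces $\max(a,b)\ge2m-1$. Hence $\xi=0$ if $\ell<2m$.

Let $\ell=2m$. The coefficients of $[i;2m-1,0]$ and $[i-1;2m-1,0]$ in $\xi$ are those of the two words of $\rho_{i,0}$ in $\xi u_{i+2m}$, so their ratio is $1:z^{-m}$. Together with the mirror argument, this shows that $\xi\in\CC\Theta+\CC\bar\Theta$.

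Let $\ell=2m+1$. Modulo $\cR$ we may assume that $\xi$ involves only the words $[i;2m-1,1]$ and $[i;1,2m-1]$. Then $\xi u_h$ involves only the words $[i;2m-1,2]$ and $[i;1,2m]$. No nonzero combination of these lies in $\cR$. So $\xi u_h=0$ for all $h$, and $\xi=0$.
\end{proof}

%========================================================
\section{Symmetries and recursions}\label{sec:sym}
%========================================================

From now on $0\le j\le m-2$ unless otherwise stated. We refer to degree $3m-j$ as \emph{level} $j$.

\subsection{A normalization of words}

A word $[i;a,b]$ of level $j$ which is nonzero in $\cA$ has $1\le a,b\le2m$. Write
\[
a=2A-1+e,\quad b=2B-1+e',\quad r=m-A,\quad s=m-B,\quad D=s-r,
\]
with $e,e'\in\{0,1\}$. We call $(e,e')$ the \emph{type}. The two types at level $j$ are $10$ and $01$ if $m+j$ is even, and $00$ and $11$ if $m+j$ is odd. For each type,
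\[
r+s=n_{ee'}:=\tfrac12(m+j-1+e+e'),\qquad 4\le n_{ee'}\le m-1,
\]
and $D$ ranges over $[[-n_{ee'},n_{ee'}]]$. For $k,k'\in\ZZ/3$ with $k-k'\equiv D$, define
\begin{equation}
T^{ee'}_{kk'}(D)=p^{AB}{r+s\brack r}^{-1}[k+1-e;a,b]\in\cA_{3m-j}.
\end{equation}
Then $\sigma$ adds $1$ to both $k$ and $k'$, and $\iota$ sends $T^{ee'}_{kk'}(D)$ to $T^{e'e}_{k'k}(-D)$.

We write $n=\lceil (m+j)/2\rceil$. This is $n_{ee'}$ for the type with $e=1$. By Lemma \ref{lem:ideal}, the elements $T$ span $\cA_{3m-j}$, subject only to the six relations
\begin{equation}\label{eq:Tround}
\begin{aligned}
T^{10}_{kk'}(\pm n)&=p^{\pm m}\,T^{01}_{k\pm1,k'\pm1}(\pm n)&&\text{if $m+j$ is even},\\
T^{11}_{kk'}(\pm n)&=T^{00}_{k\pm1,k'\mp1}(\pm(n-1))&&\text{if $m+j$ is odd}.
\end{aligned}
\end{equation}
For $j\ge1$, Lemma \ref{lem:rules} becomes
\begin{equation}\label{eq:Trules}
\begin{aligned}
u_kT^{0e'}_{kk'}(D)&=T^{1e'}_{kk'}(D),\\
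u_{k-1}T^{1e'}_{kk'}(D)&=p^{s-m}\tfrac{[r]}{[n]}\,T^{0e'}_{k+1,k'}(D+1),\\
u_{k+1}T^{1e'}_{kk'}(D)&=p^{m-r}\tfrac{[s]}{[n]}\,T^{0e'}_{k-1,k'}(D-1),
\end{aligned}
\end{equation}
and all other products $u_hT$ are zero. The two coefficients are the values at $y=p^D$ of
\begin{equation}\label{eq:alphabeta}
\alpha_n(y)=p^{-m}\,\frac{p^{2n}y^{-1}-p^{-n}y^2}{p^{3n}-p^{-3n}},\qquad
\beta_n(y)=p^{m}\,\frac{p^{n}y^{2}-p^{-2n}y^{-1}}{p^{3n}-p^{-3n}}.
\end{equation}

In this normalization the main result of \cite{EJY2} is very short.

\begin{thm}[Elias--Juteau--Young]\label{thm:top}
The space $I_{3m}$ is the kernel of the linear form $c$ on $\cA_{3m}$ given by $c(T^{ee'}_{kk'}(D))=p^{D(e-e')}$.
\end{thm}

\begin{proof}
Let $d=\lfloor m/2\rfloor$ and $\beta=B-1$. By \cite[Theorem 6.7 and Corollary 6.9]{EJY2}, a word $[i;a,b]$ of length $3m$ with $a,b\le2m$ sends $x_1^{2m}x_2^m$ to $(-1)^{d+\beta+1}m^2{r+s\brack r}p^E$, with $E$ as in the following table.
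\[
\begin{array}{c|c|c|c}
ee'&E&A+B&(-1)^\beta p^{E+AB}\\ \hline
10&\beta^2+3\beta d-d-1&3d&p^{D-d}\\
01&\beta^2+3\beta d+4\beta-7d+3&3d&p^{-D-d}\\
11&\beta^2-9\beta d-2\beta-7d-2&3d+1&p^{-2m}\\
00&\beta^2-9\beta d-3\beta-7d-3&3d+2&p^{-2m}
\end{array}
\]
The last column follows from $p^{3m}=-1$. So evaluation on $x_1^{2m}x_2^m$ is a nonzero multiple of $c$.
\end{proof}

\subsection{Reduction to the top degree}

\begin{prop}\label{prop:socle}
Let $\xi\in\NC_\ell$ satisfy $\pa_i\xi=\xi\pa_i=0$ for all $i$. If $m\nmid\ell$, then $\xi=0$.
\end{prop}

\begin{proof}
Consider the operator
\[
G=1-\sum_i x_i\pa_i+\sum_i x_ix_{i+1}\pa_{i+1}\pa_i
\]
on $R$. Using \eqref{eq:leibniz} and \eqref{eq:braid}, one finds that both $G\pa_2$ and $z\pa_1G$ are equal to
\[
\pa_2-x_1\pa_1\pa_2-x_3\pa_3\pa_2+x_1x_2\pa_2\pa_1\pa_2+x_1x_3\pa_1\pa_3\pa_2 .
\]
Rotating the variables induces $\sigma$ on $\NC$ and fixes $G$. So $G\pa_i=z\pa_{i-1}G$ for all $i$, and $G\xi=z^\ell\xi'G$, where $\xi'=\sigma^{-1}(\xi)$.

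Since $\pa_i\xi=0$, we have $G\xi=\xi$. Since $\xi'\pa_i=0$, equation \eqref{eq:leibniz} gives $\xi'x_i\pa_i=\xi'$. Moreover $x_ix_{i+1}\pa_{i+1}\pa_i=(x_{i+1}\pa_{i+1})(x_i\pa_i)$, so $\xi'G=(1-3+3)\xi'=\xi'$. Thus $\xi=z^\ell\sigma^{-1}(\xi)$. Iterating gives $\xi=z^{3\ell}\xi$, and we conclude by \eqref{eq:basic}.
\end{proof}

\begin{cor}\label{cor:dual}
Let $0\le j<m$ and $\xi\in\cA_{3m-j}$. Then $\xi\in I$ if and only if
\begin{equation}\label{eq:system}
c(v\xi v')=0\quad\text{for all words $v,v'$ of total length $j$.}
\end{equation}
\end{cor}

\begin{proof}
The condition is clearly necessary. For the converse use induction on $j$, starting from Theorem \ref{thm:top}. If $j>0$ and \eqref{eq:system} holds, then $u_h\xi$ and $\xi u_h$ lie in $I$ for all $h$, and Proposition \ref{prop:socle} applies.
\end{proof}

%========================================================
\section{A closed description of the matrix coefficients}\label{sec:formula}
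%========================================================

\subsection{Families of Laurent polynomials}

\begin{defn}
A \emph{family} of level $j$ is a collection $F$ of Laurent polynomials $F^{ee'}_{kk'}(y)$, indexed by the two types of level $j$ and by $k,k'\in\ZZ/3$. It is \emph{tied} if, whenever $y^3=p^{\pm3n}$,
\begin{equation}\label{eq:ties}
\begin{aligned}
F^{10}_{kk'}(y)&=p^{\mp j}y^2F^{01}_{k\pm1,k'\pm1}(y)&&\text{if $m+j$ is even},\\
F^{11}_{kk'}(y)&=F^{00}_{k\pm1,k'\mp1}(p^{\mp1}y)&&\text{if $m+j$ is odd}.
\end{aligned}
\end{equation}
Let $\cV_j$ be the space of tied families such that
\begin{enumerate}
\item[(V1)] the exponents of $F^{ee'}_{kk'}$ lie in the interval $[-j-e',\,j+e]$;
\item[(V2)] if $e=0$, the coefficient of $y^{-j-e'}$ does not depend on $k$;
\item[(V3)] if $e'=0$, the coefficient of $y^{j+e}$ does not depend on $k'$.
\end{enumerate}
\end{defn}

At $y=p^{\pm n}$, the ties are the relations \eqref{eq:Tround}. So a tied family defines a linear form on $\cA_{3m-j}$ by
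\[
\phi_F\bigl(T^{ee'}_{kk'}(D)\bigr)=F^{ee'}_{kk'}(p^D).
\]
For example $c=\phi_C$, where $C\in\cV_0$ is given by $C^{ee'}_{kk'}=y^{e-e'}$.

For $F$ of level $j<m-2$, define a family $L_hF$ of level $j+1$ by
\begin{align*}
(L_hF)^{0e'}_{kk'}&=\delta_{h,k}\,F^{1e'}_{kk'}(y),\\
(L_hF)^{1e'}_{kk'}&=\delta_{h,k-1}\,\alpha_n(y)F^{0e'}_{k+1,k'}(py)+\delta_{h,k+1}\,\beta_n(y)F^{0e'}_{k-1,k'}(y/p),
\end{align*}
where $n$ is taken at level $j+1$. Put $(\iota F)^{ee'}_{kk'}(y)=F^{e'e}_{k'k}(y^{-1})$ and $R_h=\iota L_h\iota$. The involution $\iota$ preserves tied families, preserves $\cV_j$, and fixes $C$. A direct check with the coefficients in \eqref{eq:Trules} shows that $L_h$ and $R_{h'}$ commute.

\begin{lem}\label{lem:L}
A family $F$ is tied if and only if all the $L_hF$ are tied. In that case $\phi_{L_hF}(\xi)=\phi_F(u_h\xi)$ and $\phi_{R_hF}(\xi)=\phi_F(\xi u_h)$. Moreover $L_h$ and $R_h$ send $\cV_j$ to $\cV_{j+1}$.
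\end{lem}

\begin{proof}
At $y^3=p^{\pm3n}$, one of $\alpha_n,\beta_n$ vanishes and the other equals $p^{\pm(m-2n)}y^2$. So the tie for $L_hF$ with indices $k,k'$ reads $0=0$ unless $h=k\pm1$. For $h=k\pm1$ it reads
\begin{align*}
F^{00}_{k\mp1,k'}(p^{\mp1}y)&=F^{11}_{k\pm1,k'\pm1}(y)&&\text{if }2n=m+j+1,\\
p^{\mp(j+2)}y^2F^{01}_{k\mp1,k'}(p^{\mp1}y)&=F^{10}_{k\pm1,k'\mp1}(p^{\mp1}y)&&\text{if }2n=m+j+2.
\end{align*}
These are exactly the ties for $F$. The formulas for $\phi$ follow from \eqref{eq:Trules}. Finally, $\alpha_n$ and $\beta_n$ involve only $y^{-1}$ and $y^2$, so $L_hF$ inherits (V1) and (V3) from $F$. The coefficients of $L_hF$ which appear in (V2) are zero.
\end{proof}

\begin{notation}
In the rest of this section $a$ and $b$ denote lengths of words, with $a+b=j$. Let $\cU(a,b)$ be the span of the families $L_{h_1}\cdots L_{h_a}R_{h'_1}\cdots R_{h'_b}C$, and let $\cU_j=\sum_{a+b=j}\cU(a,b)\subset\cV_j$.
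\end{notation}

Corollary \ref{cor:dual} now says that
\begin{equation}\label{eq:dual}
(\NC_{3m-j})^*=\{\phi_F: F\in\cU_j\}\subset(\cA_{3m-j})^*.
\end{equation}

\begin{thm}\label{thm:UV}
We have $\cU_j=\cV_j$ for $5\le j\le m-2$. For $j\le4$ we have $\dim\cU_j=d_j$, with $d_j$ as in \eqref{eq:dj}.
\end{thm}

The proof occupies the rest of this section.

\subsection{Words of fixed lengths}

Consider the graph with vertices $(e,k)\in\{0,1\}\times\ZZ/3$ and labelled arrows
\[
(0,k)\xrightarrow{\ k\ }(1,k),\qquad (1,k)\xrightarrow{k-1}(0,k+1),\qquad (1,k)\xrightarrow{k+1}(0,k-1).
\]
We call the last two kinds $\alpha$-arrows and $\beta$-arrows. Along a path, the labels decrease by one on both sides of an $\alpha$-arrow, and increase by one on both sides of a $\beta$-arrow. Hence a word of length at least two labels at most one path for each starting value of $e$. If it labels a path for both values, then its successive differences are all equal, and the two paths use only one and the same kind among $\alpha$-arrows and $\beta$-arrows.

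The entry $(e,e',k,k')$ of $L_{h_1}\cdots L_{h_a}R_{h'_1}\cdots R_{h'_b}C$ is zero unless $(h_1,\dots,h_a)$ labels a path from $(e,k)$ and $(h'_1,\dots,h'_b)$ labels a path from $(e',k')$. In that case, induction using \eqref{eq:alphabeta} shows that it is a nonzero multiple of
\[
\Phi_{i,i'}=y^{g}\prod_{h=0}^{i-1}\bigl(y^3-p^{3(n_{ee'}-2h)}\bigr)\prod_{h=0}^{i'-1}\bigl(y^3-p^{-3(n_{ee'}-2h)}\bigr).
\]
Here $i$ counts the $\alpha$-arrows of the first path and the $\beta$-arrows of the second, $i'$ counts the remaining $\alpha$- and $\beta$-arrows, and
\[
g=a-b+e-e'-3\lfloor\tfrac{a+e}2\rfloor,\qquad i+i'=\delta:=\lfloor\tfrac{a+e}2\rfloor+\lfloor\tfrac{b+e'}2\rfloor .
\]
Each $\alpha$- or $\beta$-arrow lowers $r+s$ by one, so $\delta\le n_{ee'}<m$. Evaluating the $\Phi_{i,\delta-i}$ at $y=p^{n_{ee'}-2h}$ for $0\le h\le\delta$ gives a triangular matrix with nonzero diagonal. So they form a basis of the span of $y^g,y^{g+3},\dots,y^{g+3\delta}$.

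We call these monomials, for both types, the \emph{support of} $(a,b)$. There are $j+2$ of them in all. Let $\cP(a,b)\supset\cU(a,b)$ be the space of all tied families with this support.

All our spaces are stable under shifting $k$ and $k'$ separately. They therefore split into parts indexed by pairs $(\lambda,\mu)$ of cube roots of unity, where $F^{ee'}_{kk'}=\lambda^k\mu^{k'}F^{ee'}$. We indicate these parts by a superscript $\lambda\mu$. Such a family has two \emph{components} $F^{ee'}$. Our spaces also split according to the class modulo $3$ of the exponent minus $(e-e')$, and $\cP(a,b)$ lies in the class $a-b$.

Once $\lambda,\mu$ and the class are fixed, the ties are just two linear conditions. They compare the values of the two components at $y=p^{\pm n_{ee'}}$. Since $p^{6n_{ee'}}\ne1$, we have the following fact.
\begin{itemize}
\item[$(*)$] Both ties can be satisfied by adjusting the coefficients of any two consecutive monomials $y^g,y^{g+3}$ in either component.
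\end{itemize}
In particular $\dim\cP(a,b)^{\lambda\mu}=j$ for $j\ge1$.

\begin{lem}\label{lem:pieces}
\begin{enumerate}
\item If $a,b\ge2$ and $j\ge5$, then $\cU(a,b)=\cP(a,b)$.
\item We have $\cU(0,b)^{\lambda\mu}=0$ for $\lambda\ne1$. For $b\ge1$ the space $\cU(0,b)^{1\mu}$ has dimension $b$, and it equals $\cP(0,b)^{1\mu}$.
\item For $1\le b\le4$, the space $\cU(1,b)^{\lambda\mu}$ has dimension $b$. For all $b\ge2$ it contains a family whose component $F^{1e'}$ involves $y^{-j-e'}$.
\item The space $\cU(2,2)^{\lambda\mu}$ has dimension $3$ if $m$ is even and $\lambda=\mu$, and dimension $4$ otherwise.
\end{enumerate}
The mirror images of (2) and (3) under $\iota$ also hold.
\end{lem}

\begin{proof}
(1) By symmetry assume $a\ge3$. Call $\Phi_{i,i'}$ \emph{mixed} if $i,i'>0$. We claim that $\cU(a,b)$ contains each family whose only nonzero entry is a mixed $\Phi_{i,i'}$.

If $a+e\ge4$, we can produce the desired entry with a first path which uses both an $\alpha$-arrow and a $\beta$-arrow. Then all other entries vanish. If $a=3$ and $e=0$, take any two paths producing the desired entry. There is at most one other nonzero entry, and it has $e=1$. If it exists, then one of the two words contributes only to $i$ and the other only to $i'$, in both entries. So the second entry is mixed too, and we can subtract it by the previous case.

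This proves the claim, and gives $9(j-2)$ independent families. The nine families with $i=0$ and the nine with $i'=0$ are independent modulo these, as one sees from the entries of either type. So $\dim\cU(a,b)\ge9j$.

(2) When $a=0$ the entries do not depend on $k$. For $b\ge2$, argue as in (1) with the second path alone. For $b=1$ the space is spanned by $\sum_h\mu^hR_hC\neq0$.

(3) The space $\cU(1,b)^{\lambda\mu}$ is the image of $\cU(0,b)^{1\mu}$ under $\sum_h\lambda^hL_h$. This map turns the component with $e=1$ into the component with $e=0$, and applies to the other component the operator
\[
\Lambda_\lambda f=\lambda^{-1}\alpha_n(y)f(py)+\lambda\beta_n(y)f(y/p).
\]
Put $\nu=\lambda p^m$, so that $\nu^2$ is a cube root of unity. Then
\begin{equation}\label{eq:Lambda}
(p^{3n}-p^{-3n})\Lambda_\lambda y^g=(\nu^{-1}p^{2n+g}-\nu p^{-2n-g})\,y^{g-1}+(\nu p^{n-g}-\nu^{-1}p^{g-n})\,y^{g+2}.
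\end{equation}
The first coefficient is nonzero if $m\nmid 2n+g$. The lowest exponent to which $\Lambda_\lambda$ is applied is $g=-b-e'$, for which $2n+g=m+1$. For $b\ge2$ this exponent does occur, by (2) and $(*)$, and this gives the second claim. For $b\le4$ we have $2n+g\in\{m+1,m+4,m+7\}$ for all relevant $g$. As $m\ge8$, the map is injective.

(4) The space is spanned by four families, one for each choice of arrow in each of the two paths. The two with entries $\Phi_{2,0}$ and $\Phi_{0,2}$ are independent modulo the other two. Put $v_\pm^\lambda=\sum_h\lambda^hu_{h\pm1}u_h$. The other two correspond to the forms $c(v_+^\lambda\,\xi\,\iota(v_+^\mu))$ and $c(v_-^\lambda\,\xi\,\iota(v_-^\mu))$. By \eqref{eq:Trules}, their components of type $ee'$ are nonzero multiples of $\Phi_{1,1}$, with ratio
\[
\lambda^{2e}\mu^{2e'}z^{2m+1-n_{ee'}}.
\]
If $m$ is even, this is the same for the types $10$ and $01$ exactly when $\lambda=\mu$. If $m$ is odd, it differs for the types $00$ and $11$, since $z$ is not a cube root of unity.
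\end{proof}

\subsection{Proof of Theorem \ref{thm:UV}}

Fix $\lambda,\mu$ and a class of exponents, or equivalently a class of $a$ modulo $3$. We omit the superscript $\lambda\mu$. The lowest exponent in the support of $(a,b)$ exceeds the lower bound in (V1) by $2a+e-3\lfloor(a+e)/2\rfloor$:
\[
\begin{array}{c|ccccc}
a&0&1&2&3&4\\ \hline
e=0&0&2&1&3&2\\
e=1&1&0&2&1&3
\end{array}
\]
The same table, with $(b,e')$ in place of $(a,e)$, gives the distance from the highest exponent to the upper bound. Passing from $(a,b)$ to $(a+3,b-3)$ removes one lowest monomial from the support and adds one highest monomial.

\textbf{Case I:} $j\ge5$, and the class contains a pair with $a,b\ge2$.

For such pairs $\cU(a,b)=\cP(a,b)$. By $(*)$, each monomial in the support of $(a,b)$ occurs in some element of $\cP(a,b)$. Adding one monomial at a time, we see that the sum of these spaces consists of all tied families on the union of their supports.

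By the table, this union misses at most one monomial at the lower end among those allowed in $\cV_j$. If $a\equiv0$ and $\lambda=1$, it misses the lowest monomial with $e=0$. This occurs in $\cU(0,j)$ by Lemma \ref{lem:pieces}(2) and $(*)$. If $a\equiv1$, it misses the lowest monomial with $e=1$. This occurs in $\cU(1,j-1)$ by Lemma \ref{lem:pieces}(3). In both situations the rest of the support lies in the union. The upper end is symmetric. So $\cU_j$ and $\cV_j$ agree in this class.

\textbf{Case II:} $j=5$ and $a\equiv1$. This is the only remaining case with $j\ge5$.

Here $\cV_5$ allows eight monomials and has dimension $6$, while $\cU(1,4)$ and $\cU(4,1)$ have dimension $4$. We must show that their intersection has dimension at most $2$. If $F$ lies in the intersection, the exponents of $F^{ee'}$ lie in $e-e'+\{-3,0,3\}$. The first coefficient in \eqref{eq:Lambda} is nonzero here, so
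\[
F^{1e'}\in H_\lambda:=\Lambda_\lambda\langle y^{-1-e'},y^{2-e'}\rangle .
\]
Symmetrically, $F^{e1}(y^{-1})\in H_\mu$. We will use the formula
\begin{equation}\label{eq:values}
(\Lambda_\lambda y^g)(p^{\pm n})=\bigl(\lambda p^{m+(n-1)g}\bigr)^{\pm1}.
\end{equation}

Suppose $m+j$ is even. By \eqref{eq:values} and $m\nmid n-1$, an element of $H_\lambda$ is determined by its values at $p^{\pm n}$. So $F^{01}$ determines $F^{10}$ through the ties, and the intersection has dimension at most $\dim H_\mu=2$.

Suppose $m+j$ is odd. Then $F^{11}$ lies in two planes, and we claim that they differ. The second contains $(\Lambda_\mu y^{-2})(y^{-1})$, which involves only $1$ and $y^3$. If this lay in $H_\lambda$, it would be a multiple of $\Lambda_\lambda y$. By \eqref{eq:values}, the ratio of the values at $p^n$ and $p^{-n}$ is $z^{2(n-1)}$ for the former and $z^{n-1}$ for the latter, up to cube roots of unity. This contradicts \eqref{eq:basic}. So $F^{11}$ lies in a line. If $F^{11}=0$, the ties confine $F^{00}$ to a line. Again the intersection has dimension at most $2$.

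\textbf{Case III:} $j\le4$.

We add up the dimensions from Lemma \ref{lem:pieces} over all $\lambda,\mu$ and all classes. For $j=0,1,2$ we get $1$, $3+3$ and $6+9+6$.

For $j=3$, the pairs $(1,2)$ and $(2,1)$ give $18$ each. The sum $\cU(0,3)+\cU(3,0)$ has dimension $3$ when exactly one of $\lambda,\mu$ is $1$. When both are $1$ it has dimension $4$, because the second support adds one monomial to the first. The total is $36+12+4=52$.

For $j=4$, the sum $\cU(0,4)+\cU(3,1)$ has dimension $3$ when $\lambda\ne1$. When $\lambda=1$ it has dimension $5$, by the mirror image of Lemma \ref{lem:pieces}(3). This gives $33$, and the mirror class gives $33$ more. Finally $\cU(2,2)$ gives $36$ for $m$ odd and $33$ for $m$ even. \qed

%========================================================
\section{Evaluation at roots of unity}\label{sec:eval}
%========================================================

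\subsection{Precise statement of the results}\label{ssec:statement}

Set $j_0=\lfloor(m+9)/11\rfloor$.

\begin{thm}\label{thm:dim}
Let $m\ge8$. Then
\[
\dim\NC_\ell=\begin{cases}
1&\ell=0,\\
3\ell&0<\ell<2m,\\
6m-2&\ell=2m,\\
\min\bigl(3(m+j),\,36j-30\bigr)&\ell=3m-j,\quad 5\le j<m.
\end{cases}
\]
For $0\le j\le4$ we have $\dim\NC_{3m-j}\le d_j$, with equality if $m\ge34$. Hence, for $m\ge34$,
\[
\dim\NC(m,m,3)=\frac{3m(7m-1)}2-\frac{3j_0(2m+9-11j_0)}2-\begin{cases}59&m\text{ odd},\\62&m\text{ even}.\end{cases}
\]
\end{thm}

To write down the relations, fix $2\le j\le m-2$ and a cube root of unity $\chi$. The $\chi$-eigenspace $\cA^\chi$ of $\sigma$ on $\cA_{3m-j}$ has dimension $m+j$. It is spanned by the elements
\[
t^{ee'}(D)=\tfrac13\sum_{k'\in\ZZ/3}\chi^{-k'}\,T^{ee'}_{k'+D,k'}(D).
\]
Recall that $n=\lceil(m+j)/2\rceil$, and put $w=p^n$. For $D\in[[-n,n]]$ write $y=p^D$, and set
\[
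\begin{array}{lll}
\kappa=\chi p^{-j},&N_\pm(D)=t^{10}(D)-\kappa^{\pm1}y^2\,t^{01}(D)&\text{if $m+j$ is even},\\[2pt]
\kappa=1,&N_\pm(D)=y\bigl(t^{11}(D)-\chi^{\mp1}t^{00}(D\mp1)\bigr)&\text{if $m+j$ is odd},
\end{array}
\]
whenever the right side is defined. The relations \eqref{eq:Tround} say that $N_\pm(\pm n)=0$. For $|D|<n$ define
\begin{equation}\label{eq:XY}
\begin{gathered}
t_\pm(D)=\frac{N_\pm(D)}{y^3-w^{\pm3}},\\
X(D)=y\bigl(\kappa^{-1}t_+(D)-\kappa\, t_-(D)\bigr),\qquad Y(D)=w^3t_+(D)-w^{-3}t_-(D).
\end{gathered}
\end{equation}
Let $S$ act on sequences by $D\mapsto D+2$. Consider the following polynomials in $S$, of degree $6j-5$:
\[
\Pi_X=(S-\chi^2z^{j-1})\prod_{g=1-j}^{j-2}(S^3-z^{3g}),\qquad
\Pi_Y=(S-z^{1-j})\prod_{g=2-j}^{j-1}(S^3-z^{3g}).
\]
Their constant terms are $\pi_X=-\chi^2z^{2-2j}$ and $\pi_Y=-z^{2j-2}$.

\begin{defn}\label{defn:rec}
Let $j\le j_0$. The \emph{recurrence relations} of level $j$ are the following, for each of the three values of $\chi$. First,
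\begin{equation}\label{eq:rec}
(\Pi_XX)(D)=0,\qquad(\Pi_YY)(D)=0\qquad(-n<D<n-12j+10).
\end{equation}
If $m+j$ is even there are two more, with $D_1=n-12j+10$:
\begin{equation}\label{eq:receven}
\begin{aligned}
\kappa w^2(\Pi_XX)(D_1)&=(\Pi_YY)(D_1),\\
\pi_Y(\Pi_XX)(-n)&=\kappa w^2\pi_X(\Pi_YY)(-n).
\end{aligned}
\end{equation}
Here we use \eqref{eq:XY} at $D=\pm n$ as well; the undefined terms $t_+(n)$ and $t_-(-n)$ cancel. If $m+j$ is odd there is one more:
\begin{equation}\label{eq:recodd}
z^{2-n}(E_XX)(2-n)=(E_YY)(2-n).
\end{equation}
Here $E_X$ is the scalar multiple of $\Pi_X/(S-\chi z^{-1})$ with value $1$ at $\chi z^{-1}$, and $E_Y$ is the scalar multiple of $\Pi_Y/(S-\chi z)$ with value $1$ at $\chi z$.
\end{defn}

For either parity there are $m+10-11j$ relations for each $\chi$.

\begin{thm}\label{thm:rel}
Let $m\ge8$. For $5\le j\le j_0$, the recurrence relations of level $j$ form a basis of $I_{3m-j}$. For $j>\max(j_0,4)$ we have $I_{3m-j}=0$. The algebra $\NC(m,m,3)$ is presented by the generators $u_1,u_2,u_3$ and
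\begin{enumerate}
\item the quadratic and braid relations \eqref{eq:braid}, and $\Theta=\bar\Theta=0$;
\item the recurrence relations of level $j$, for $\max(5,j_0-3)\le j\le j_0$;
\item the solutions of \eqref{eq:system} for $j\le4$, and the words of length $3m+1$.
\end{enumerate}
A subset of these relations of size bounded independently of $m$ suffices.
\end{thm}

\subsection{The evaluation map has maximal rank}

Let $\cV_j^\chi$ be the sum of the spaces $\cV_j^{\lambda\mu}$ with $\lambda\mu=\chi$. For $F$ in one of these three spaces, $\phi_F$ vanishes on the other two eigenspaces of $\sigma$, and
\[
\phi_F(t^{ee'}(D))=\lambda^DF^{ee'}(p^D).
\]

\begin{prop}\label{prop:rank}
For $2\le j\le m-2$, the space $\cV_j^\chi$ has dimension $12j-10$, and the map $\cV_j^\chi\to(\cA^\chi)^*$, $F\mapsto\phi_F$, has maximal rank. If $j\le j_0$, the recurrence relations for $\chi$ form a basis of the annihilator of its image.
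\end{prop}

\begin{proof}
Let $F\in\cV_j^{\lambda\mu}$, and put $\eta=\mu/\lambda=\chi\lambda$. Define
\[
F_\pm=\frac{F^{10}-\kappa^{\pm1}y^2F^{01}}{y^3-w^{\pm3}}
\qquad\text{or}\qquad
F_\pm=y\,\frac{F^{11}(y)-\eta^{\mp1}F^{00}(p^{\mp1}y)}{y^3-w^{\pm3}},
\]
according as $m+j$ is even or odd. The ties say exactly that $F_\pm$ are Laurent polynomials. By (V1) their exponents lie in $[-j,j-1]$. Put
\[
P=y(\kappa^{-1}F_+-\kappa F_-),\qquad Q=w^3F_+-w^{-3}F_-.
\]
This change of variables is invertible, because $\kappa^2w^6$ equals $\chi^2z^{m+n}$ or $z^{3n}$, and neither is $1$. We have
\begin{equation}\label{eq:PQ}
\phi_F(X(D))=\lambda^DP(p^D),\qquad\phi_F(Y(D))=\lambda^DQ(p^D).
\end{equation}

Call a pair $(P,Q)$ \emph{admissible} if all its exponents lie in $[1-j,j-1]$, the monomial $y^{j-1}$ occurs in $P$ only if $\mu=1$, and $y^{1-j}$ occurs in $Q$ only if $\lambda=1$. Over the three values of $\lambda$, this allows $6j-5$ coefficients for $P$ and as many for $Q$.

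In \eqref{eq:PQ}, the monomial $y^g$ contributes a geometric sequence on which $S$ acts by $\lambda^2z^g$. For admissible pairs these eigenvalues are the roots of $\Pi_X$ and of $\Pi_Y$. The roots of each are distinct if $2j-1\le m$, and otherwise they include all $3m$-th roots of unity. So, for either $P$ or $Q$, the Vandermonde matrix giving any $N\le3m$ consecutive terms of the sequence has rank $\min(N,6j-5)$.

\textbf{Case I:} $m+j=2n$. Here $\kappa^2=\chi^2z^{-j}\ne1$, and
\begin{align*}
(\kappa^{-1}-\kappa)F^{10}&=y^2P-\kappa^{-1}w^3F_++\kappa w^{-3}F_-,\\
(\kappa^{-1}-\kappa)y^2F^{01}&=y^3(F_+-F_-)-Q.
\end{align*}
Compare the coefficients of $y^{j+2}$ and $y^{j+1}$ in the first line, and those of $y^{-j}$ and $y^{1-j}$ in the second. This shows that $F\mapsto(P,Q)$ is a bijection from $\cV_j^{\lambda\mu}$ to the admissible pairs. So $\dim\cV_j^\chi=12j-10$.

The elements $t_+(D)$ for $D\ne n$ and $t_-(D)$ for $D\ne-n$ form a basis of $\cA^\chi$. Enlarge $\cA^\chi$ by two formal basis vectors $t_+(n)$ and $t_-(-n)$, and extend $\phi_F$ by the rule $\phi_F(t_\pm(D))=\lambda^DF_\pm(p^D)$. The enlarged space has the basis $X(D),Y(D)$ for $D\in[[-n,n]]$, and \eqref{eq:PQ} still holds.

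If $n+1\le6j-5$, the Vandermonde matrices show that we obtain every linear form on the enlarged space, so our map is surjective. If $n-1\ge6j-5$, the values with $|D|<n$ determine $P$ and $Q$, so our map is injective.

There remains $n=6j-5$, that is, $m=11j-10$. Suppose $F\in\cV^\chi_j$ and $\phi_F$ vanishes on $\cA^\chi$. Let $\tau_\pm=\phi_F(t_\pm(\pm n))$. The form $\phi_F$ kills $(\Pi_XX)(-n)$ and $(\Pi_YY)(-n)$, which gives
\[
\tau_+=\kappa^2w^{-2}\pi_X\,\tau_-,\qquad\tau_+=w^{-6}\pi_Y\,\tau_-.
\]
The ratio of the two coefficients is $\chi z^{m-4j+4}$. This is not $1$, since $0<4j-4<m$. So $\tau_\pm=0$, and $\phi_F$ vanishes on the enlarged space. Hence $F=0$.

If $j\le j_0$, then $n\ge6j-4$. By \eqref{eq:PQ}, every $\phi_F$ kills the relations \eqref{eq:rec} and \eqref{eq:receven}. These are independent, because the $X(D)$ and $Y(D)$ form a basis of the enlarged space. Their number is $(m+j)-(12j-10)$, so they form a basis of the annihilator.

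\textbf{Case II:} $m+j=2n-1$. Write $F^{00}=\sum_gf_gy^g$. The definitions give
\begin{equation}\label{eq:identity}
yP-y^{-1}Q=\eta F^{00}(py)-\eta^{-1}F^{00}(y/p)=\sum_g(\eta p^g-\eta^{-1}p^{-g})f_g\,y^g .
\end{equation}
The exponents of $yP$ are at least $2-j$, and those of $y^{-1}Q$ are at most $j-2$. So \eqref{eq:identity} and (V1)--(V3) show that $(P,Q)$ is admissible. Conversely, take $F^{00}$ satisfying (V1)--(V3) and an admissible pair satisfying \eqref{eq:identity}. The two formulas for $F_\pm$ then define the same $F^{11}$, and we obtain an element of $\cV_j^{\lambda\mu}$.

By \eqref{eq:basic}, $\eta p^g-\eta^{-1}p^{-g}\ne0$ for $g=j-1,j$. So $P$ determines $f_{j-1}$ and $f_j$. We may take as free coordinates on $\cV_j^\chi$ the $6j-5$ coefficients of $P$ and the $6j-5$ coefficients $f_g$ with $g\le j-2$; then \eqref{eq:identity} determines $Q$. Thus $\dim\cV_j^\chi=12j-10$.

The $n-1$ elements $X(D)$ and the $n$ elements $t^{00}(D)$ form a basis of $\cA^\chi$. In these coordinates our map is block triangular. Its diagonal blocks are Vandermonde matrices of sizes $(n-1)\times(6j-5)$ and $n\times(6j-5)$. Both have maximal rank, the second for the same reason as the first. So the map is surjective if $n\le6j-5$ and injective if $n\ge6j-4$.

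Let $j\le j_0$. Every $\phi_F$ kills \eqref{eq:rec}, as before. The operators $E_X$ and $E_Y$ extract the coefficient of $y^{-1}$ in $P$ and that of $y$ in $Q$, in the part $\lambda=\mu=\chi^{-1}$. In this part $\eta=1$, so the constant term of \eqref{eq:identity} says that these two coefficients agree. This is \eqref{eq:recodd}. Finally,
\[
yX(D)-y^{-1}Y(D)=\chi\, t^{00}(D+1)-\chi^{-1}t^{00}(D-1),
\]
so the elements $X(D),Y(D)$ are independent. As $\deg E_X<\deg\Pi_X$, the relations are independent too. Their number is again $(m+j)-(12j-10)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
For $5\le j\le m-2$, combine \eqref{eq:dual}, Theorem \ref{thm:UV} and Proposition \ref{prop:rank}. Taking $j=m-2$ shows that $I_{2m+2}=0$. Lemmas \ref{lem:low} and \ref{lem:ideal} then give all lower degrees.

For $j\le4$, the upper bound follows from \eqref{eq:dual} and Theorem \ref{thm:UV}. If $m\ge34$, then $F\mapsto\phi_F$ is injective on $\cV_4$ by Proposition \ref{prop:rank}. A family $F$ is determined by the families $L_hF$, so by Lemma \ref{lem:L} this map is also injective on $\cV_j$ for $j<4$. This gives equality.

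For the total dimension, note that $1+\sum_{\ell<3m}\dim\cA_\ell=3m(7m-1)/2$. From this we subtract $3\sum_{j=1}^{j_0}(m+10-11j)$ and $\sum_{j=1}^4(36j-30-d_j)$.
\end{proof}

\begin{rem}\label{rem:data}
The values $d_1=6$ and $d_2=21$ agree with the calculations reported in \cite{EJY1}. The count in Case III of \S\ref{sec:formula} shows that $\cU_3$ splits into parts of dimensions $16,18,18$ according to $\chi$. So there must be a relation in degree $3m-3$ as soon as $m+3>16$, even though $\dim\cA_{3m-3}=51<d_3$ for $m=14$. This explains why the pattern observed in \cite{EJY1} for $6\le m\le13$ cannot continue.
\end{rem}

\subsection{Proof of the presentation}

\begin{lem}\label{lem:gen}
Let $j\ge4$ and $m\ge11j+26$. The annihilator in $(\cA_{3m-j})^*$ of $\cA_1I_{3m-j-1}+I_{3m-j-1}\cA_1$ is $\{\phi_F:F\in\cV_j\}$.
\end{lem}

\begin{proof}
By \eqref{eq:dual} and Theorem \ref{thm:UV}, a form $\phi$ lies in the annihilator if and only if, for each $h$, the forms $\phi(u_h\,\cdot)$ and $\phi(\cdot\,u_h)$ come from $\cV_{j+1}$. By Lemma \ref{lem:L}, this holds for $\phi=\phi_F$ with $F\in\cV_j$.

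Conversely, let $\phi$ lie in the annihilator, and write $\phi(u_h\,\cdot)=\phi_{K_h}$ with $K_h\in\cV_{j+1}$. At levels $j$ and $j+1$, each entry of a family is sampled at no fewer than $\lfloor(n_{ee'}+1)/3\rfloor$ points. By the bound on $m$, this is at least the number of monomials allowed by (V1). So an entry satisfying (V1) is determined by its samples.

In particular $(K_h)^{0e'}_{kk'}=0$ for $k\ne h$. By (V2), the coefficient of $y^{-j-1-e'}$ in $(K_k)^{0e'}_{kk'}$ is then zero. By the ties, $(K_{k-1})^{1e'}_{kk'}$ is divisible by $\alpha_n$, with $n$ taken at level $j+1$. Define
\[
F^{1e'}_{kk'}=(K_k)^{0e'}_{kk'},\qquad F^{0e'}_{k+1,k'}(py)=(K_{k-1})^{1e'}_{kk'}(y)/\alpha_n(y).
\]
This family satisfies (V1) and (V3), and by \eqref{eq:Trules} its samples are the values of $\phi$. Uniqueness gives $L_hF=K_h$, so $F$ is tied by Lemma \ref{lem:L}. The mirror construction gives a family with the same samples which satisfies (V1) and (V2). By uniqueness it is $F$. So $F\in\cV_j$.
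\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rel}]
The statements about $I_{3m-j}$ follow from \eqref{eq:dual}, Theorem \ref{thm:UV}, Proposition \ref{prop:rank} and Theorem \ref{thm:dim}. If $5\le j\le j_0-4$, then $m\ge11j+35$. Lemma \ref{lem:gen} and the equality $\cU_j=\cV_j$ then show that $I_{3m-j}$ is generated by $I_{3m-j-1}$. Corollary \ref{cor:dual} describes $I$ at levels $j\le4$, and $I_\ell=\cA_\ell$ for $\ell>3m$. This proves the presentation.

The relations in (2) lie in at most four levels, with at most $132$ in each. For $3m-4\le\ell\le3m+1$, the number of relations needed in degree $\ell$ is at most
\[
\dim\cA_\ell/\cA_1I_{\ell-1}\le3\dim\NC_{\ell-1}\le450 .\qedhere
\]
\end{proof}

\begin{rem}
The relations in (3) cannot all be omitted. For $m\ge70$, Lemma \ref{lem:gen} shows that a minimal presentation has exactly $\dim\cV_4-d_4$ relations in degree $3m-4$. This number is $12$ for $m$ odd and $15$ for $m$ even.
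\end{rem}

\end{document}
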